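\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[margin=.75in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Subsequential estimates without right dominance]{Uniform subsequential estimates without right dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

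\begin{abstract}
Let $(g_n)_{n=1}^\infty$ be a seminormalized Schauder basis, and suppose that each weakly null sequence in a Banach space $X$ has a subsequence dominated by a subsequence of $(g_n)_{n=1}^\infty$. Brixey, Causey, and Frankart showed that the domination constant can be chosen uniformly when the basis is right dominant. We determine what holds for an arbitrary basis. There is always a constant $C$ such that each weakly null sequence in $B_X$ has a subsequence which is the sum of two sequences, each $C$-dominated by a subsequence of $(g_n)_{n=1}^\infty$. The number two cannot be lowered to one in general, even for $1$-unconditional bases. It can be lowered for a class of bases which properly contains the right dominant ones. The theorem behind these estimates also contains the uniform upper estimate theorems of Knaust--Odell and Freeman.
\end{abstract}

\maketitle

\section{Introduction}

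An estimate which holds at each point of a Banach space, with a constant depending on the point, can often be upgraded to an estimate with a single constant. The Banach--Steinhaus theorem is the model for such results. The matter is more delicate when the estimate holds only along a subsequence, because different points may require different subsequences. This paper concerns upper estimates of that kind. For sequences $\varrho=(x_n)_{n=1}^\infty$ and $g=(g_n)_{n=1}^\infty$ in two Banach spaces, we write $\varrho\leqslant_C g$, and call $\varrho$ $C$-\emph{dominated} by $g$, when
$$\Bigl\|\sum_{n} a_nx_n\Bigr\|\leqslant C\Bigl\|\sum_{n} a_ng_n\Bigr\|\qquad\text{for all }(a_n)_{n=1}^\infty\in c_{00}.$$
The word \emph{dominated} is used when $C$ is left unspecified. If $M=\{M(1)<M(2)<\ldots\}$ is an infinite subset of $\nn$, then $\varrho_M$ stands for $(x_{M(n)})_{n=1}^\infty$.

The first uniformity theorem in this setting is due to Knaust and Odell for the bases of $c_0$ \cite{KO2} and $\ell_p$ \cite{KO}, and to Freeman \cite{F} in general.

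\begin{theorem}\label{Freeman}
Suppose that $g$ is a seminormalized Schauder basis and that each weakly null sequence in the Banach space $X$ has a subsequence dominated by $g$. Then one domination constant serves for all weakly null sequences in $B_X$.
\end{theorem}

Brixey, Causey, and Frankart \cite{BCF} allowed the dominating sequence to vary over the subsequences of $g$. They also replaced the weakly null sequences by an arbitrary \emph{subsequential space on} $X$. This is a Banach space $(R,\|\cdot\|_R)$ with $c_{00}(X)\subset R\subset\ell_\infty(X)$ whose unit ball $B_R$ lies in $B_{\ell_\infty(X)}$ and is closed under passing to subsequences. The main example is the space of weakly null sequences with the supremum norm. Their result requires $g$ to be \emph{right dominant}: for some $r$, we have $g_M\leqslant_r g_L$ whenever $M(n)\leqslant L(n)$ for all $n$. (As noted in \cite{BCF}, letting $r$ depend on $M$ and $L$ gives the same class.)

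\begin{theorem}[{\cite[Theorem 1.3]{BCF}}]\label{BCF}
Suppose that $g$ is a seminormalized, right dominant Schauder basis, that $R$ is a subsequential space, and that each $\varrho\in R$ has a subsequence dominated by a subsequence of $g$. Then one domination constant serves for all $\varrho\in B_R$.
\end{theorem}

Causey \cite{C} subsequently extended Theorem \ref{Freeman} to bimonotone norms on $c_{00}(X)$ and to convex blocks formed from the repeated averages hierarchy. In that work, as in Freeman's, the upper estimate is fixed in advance.

In all of these results, estimates for two sequences can be added. In Theorem \ref{BCF} this is because $g_{L_1}$ and $g_{L_2}$ are both $r$-dominated by $g_L$, where $L(n)=\max\{L_1(n),L_2(n)\}$. For a general basis, two subsequences need have no common upper bound among the subsequences. We prove that a uniform estimate holds nonetheless.

\begin{theorem}\label{main}
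Let $g$ be any seminormalized Schauder basis and let $R$ be a subsequential space on a Banach space $X$. Suppose that each $\varrho\in R$ has a subsequence dominated by a subsequence of $g$. Then there is a constant $C$ such that each $\varrho=(x_n)_{n=1}^\infty\in B_R$ has a subsequence of the form
$$\varrho_M=\varsigma_1+\varsigma_2,\qquad\text{where }\ \varsigma_1,\varsigma_2\in CB_R,\quad \varsigma_1\leqslant_C g_{L_1},\quad \varsigma_2\leqslant_C g_{L_2}$$
for some infinite sets $L_1,L_2$. In particular, for all $(a_n)_{n=1}^\infty\in c_{00}$,
$$\Bigl\|\sum_n a_nx_{M(n)}\Bigr\|\leqslant C\Bigl\|\sum_n a_ng_{L_1(n)}\Bigr\|+C\Bigl\|\sum_n a_ng_{L_2(n)}\Bigr\|.$$
\end{theorem}

Theorem \ref{BCF} follows on taking the maximum of $L_1$ and $L_2$, and much less than right dominance is needed for this last step. Call $g$ $r$-\emph{directed} if for any infinite sets $L_1,L_2$ there are infinite sets $I,L$ such that $(g_{L_1(n)})_{n\in I}$ and $(g_{L_2(n)})_{n\in I}$ are both $r$-dominated by $g_L$. Call it \emph{directed} if this holds for some $r$. Right dominant, left dominant, and block stable bases are all directed.

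\begin{corollary}\label{directed}
Theorem \ref{BCF} holds for every seminormalized, directed Schauder basis.
\end{corollary}

It is natural to ask whether the second subsequence in Theorem \ref{main} can always be dispensed with. It cannot, so Theorem \ref{main} is optimal in this respect, and Theorem \ref{BCF} becomes false if right dominance is simply deleted from its statement.

\begin{theorem}\label{sharp}
There are a real Banach space $X$ with a shrinking basis and a normalized, $1$-unconditional basis $g$ of another Banach space with the following properties.
\begin{enumerate}[(i)]
\item Each weakly null sequence in $X$ has a subsequence dominated by a subsequence of $g$.
\item For each $C$, some normalized, weakly null sequence in $X$ has no subsequence $C$-dominated by a subsequence of $g$.
\end{enumerate}
\end{theorem}

The proofs in \cite{KO2,KO,F,BCF,C} take a weighted sum of increasingly bad sequences and show that the summands do not cancel. Our proof is closer to the Baire category proof of the Banach--Steinhaus theorem, in which a small vector is written as the difference of two good vectors. In place of category we use an idempotent ultrafilter on $R$, each of whose members has a large difference set. Idempotence enters as it does in the Galvin--Glazer proof of Hindman's theorem (see \cite{HS}). Idempotents converging to zero were studied by Hindman and Leader \cite{HL}, and our ordinal rank is modeled on the Ramsey theory of ultrafilter trees (see \cite[Chapter 7]{T}).

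This method gives a more general result, Theorem \ref{general}, which permits countably many competing estimates and allows convex blocks in place of subsequences. We prove it in Section 3. In Section 4 we deduce Corollary \ref{directed}, the ordinal-quantified theorem of \cite{BCF}, Theorem \ref{Freeman}, and the uniform boundedness statements of \cite{C} specified in Remark \ref{recover}. Section 5 contains the proof of Theorem \ref{sharp} and can be read independently.

\section{Preliminaries}

Scalars may be real or complex, except in Section 5, where they are real. We follow the notation of \cite{BCF} for sets. Thus subsets of $\nn$ are listed in increasing order, $[K]$ is the collection of infinite subsets of $K$, and $[\nn]^{<\omega}$ is the collection of finite subsets of $\nn$. We put $L(I)=\{L(n):n\in I\}$, and $F<G$ means $\max F<\min G$. A family $\mathcal{F}\subset[\nn]^{<\omega}$ is \emph{spreading} if it is closed under moving the elements of a set to the right. In that case $I(F)\in\mathcal{F}$ for all $F\in\mathcal{F}$ and $I\in[\nn]$.

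The first definition isolates the properties of domination that we use.

\begin{definition}
Suppose that for each $G\in[\nn]^{<\omega}$ we are given a seminorm $p_G$ on $X^{|G|}$, with $p_\varnothing=0$. For $L\in[\nn]$ and a sequence $\varsigma=(y_n)_{n=1}^\infty$ in $X$, put
$$p_L(\varsigma)=\sup_t\, p_{\{L(1),\ldots,L(t)\}}(y_1,\ldots,y_t)\in[0,\infty].$$
We call $p$ a \emph{gauge on} $X$, with \emph{bound} $b<\infty$, if
\begin{enumerate}[(a)]
\item $p_G(y_1,\ldots,y_{|G|})\leqslant b\sum_n\|y_n\|$ for all $G$ and all $y_1,\ldots,y_{|G|}\in X$,
\item $p_{L(I)}(\varsigma_I)\leqslant p_L(\varsigma)$ for all $\varsigma$ and all $I,L\in[\nn]$.
\end{enumerate}
\end{definition}

Each $p_L$ is homogeneous and subadditive, so (a) gives
\begin{equation}\label{perturb}
p_L\bigl((y_n)_{n=1}^\infty\bigr)\leqslant p_L\bigl((z_n)_{n=1}^\infty\bigr)+b\sum_{n=1}^\infty\|y_n-z_n\|.
\end{equation}

\begin{example}\label{domgauge}
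Let $g$ be a seminormalized Schauder basis and $\mathcal{F}$ a spreading family. Let $p_G(y_1,\ldots,y_t)$ be the least $C\geqslant0$ such that $(y_n)_{n\in F}\leqslant_C(g_{G(n)})_{n\in F}$ for every $F\in\mathcal{F}$ contained in $\{1,\ldots,t\}$. As a maximum of operator norms, this is a seminorm. Property (a) holds with $b=\sup_n\|g_n^*\|$, where $g_n^*$ are the coordinate functionals, and (b) holds because $\mathcal{F}$ is spreading. We call $p$ the \emph{gauge of} $(g,\mathcal{F})$. When $\mathcal{F}=[\nn]^{<\omega}$, the inequality $p_L(\varsigma)\leqslant C$ says exactly that $\varsigma\leqslant_Cg_L$.
\end{example}

\begin{definition}
A \emph{blocking scheme} consists of
\begin{enumerate}[(a)]
\item a family $\BB$ of non-empty finite subsets of $\nn$ such that each infinite set has exactly one initial segment in $\BB$,
\item for each $F\in\BB$, a map $\EE_F\bigl((x_n)_{n=1}^\infty\bigr)=\sum_{n\in F}c^F_nx_n$, where the scalars satisfy $\sum_{n\in F}|c_n^F|\leqslant1$.
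\end{enumerate}
Each $M\in[\nn]$ is then, in exactly one way, a union of members $F_1<F_2<\ldots$ of $\BB$. We call these the \emph{blocks} of $M$ and put $\EE_M\varrho=(\EE_{F_n}\varrho)_{n=1}^\infty$.
\end{definition}

No proper initial segment of a member of $\BB$ belongs to $\BB$. Deleting blocks from $M$ amounts to passing to a subsequence of $\EE_M\varrho$. Also, $\|\EE_F\varrho\|\leqslant\|\varrho\|_R$ for $\varrho$ in a subsequential space $R$. In the \emph{trivial scheme}, $\BB$ consists of the singletons and $\EE_M\varrho=\varrho_M$. This is the only scheme needed for Theorem \ref{main}. Each level of the repeated averages hierarchy of \cite{AMT} gives another example.

If $\UU$ is an ultrafilter, $(\UU m)\,\Phi(m)$ means that $\{m:\Phi(m)\}\in\UU$. This quantifier commutes with negation. For an abelian group $R$, let $\beta R$ be the compact Hausdorff space of ultrafilters on the set $R$, in which the sets $\{\VV:E\in\VV\}$ form a base of clopen sets. Addition on $\beta R$ is defined by
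$$E\in\VV+\WW\iff\{u\in R:E-u\in\WW\}\in\VV.$$
It is associative, and $\VV\mapsto\VV+\WW$ is continuous for each $\WW$ \cite[Chapter 4]{HS}. The Ellis--Numakura lemma \cite[Theorem 2.5]{HS} therefore takes the following form.

\begin{theorem}\label{Ellis}
Every non-empty, closed subsemigroup of $\beta R$ contains an ultrafilter $\VV$ with $\VV+\VV=\VV$.
\end{theorem}

In Section 4 we also use the Galvin--Prikry theorem \cite{GP}. Here $[\nn]$ has the topology inherited from $\{0,1\}^\nn$.

\begin{theorem}\label{GP}
If $\mathcal{A}\subset[\nn]$ is Borel and $K\in[\nn]$, then some $M\in[K]$ satisfies $[M]\subset\mathcal{A}$ or $[M]\cap\mathcal{A}=\varnothing$.
\end{theorem}

\section{Proof of Main Theorem}

In this section we fix a Banach space $X$, a subsequential space $R$ on $X$, a blocking scheme, and gauges $p^1,p^2,\ldots$ on $X$ with bounds $b_1,b_2,\ldots$. Theorem \ref{main} is a special case of the next statement.

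\begin{theorem}\label{general}
Suppose that for each $\varrho\in R$ and $K\in[\nn]$, there are $k\in\nn$, $M\in[K]$, and $L\in[\nn]$ with $p^k_L(\EE_M\varrho)<\infty$. Then there are $k\in\nn$ and $C<\infty$ such that each $\varrho\in B_R$ admits a set $M\in[\nn]$ with the following property. For every $N\in[M]$, there are $\varsigma_1,\varsigma_2\in CB_R$ and $L_1,L_2\in[\nn]$ such that
$$\varrho=\varsigma_1+\varsigma_2\qquad\text{and}\qquad p^k_{L_i}(\EE_N\varsigma_i)\leqslant C\quad\text{for }i=1,2.$$
\end{theorem}

We begin with the substitute for Baire category. For $\delta>0$, call a set $E\subset R$ $\delta$-\emph{wide} if for each $\varrho\in B_R$ there is a real number $\lambda\geqslant\delta$ with $\lambda\varrho\in E-E$. Call $E$ \emph{wide} if it is $\delta$-wide for some $\delta>0$.

\begin{lemma}\label{ultra}
There is an ultrafilter $\VV$ on $R$ such that
\begin{enumerate}[(i)]
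\item $\ee B_R\in\VV$ for every $\ee>0$,
\item every member of $\VV$ is wide,
\item if $E\in\VV$, then $\{u\in E:E-u\in\VV\}\in\VV$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $E_1,\ldots,E_d$ are not wide and $\ee>0$, then these sets do not cover $\ee B_R$. Put $\delta=\ee/d^2$. For each $i$, choose $\varrho_i\in B_R$ such that $\lambda\varrho_i\notin E_i-E_i$ for all $\lambda\geqslant\delta$. Define
$$\Phi:\{0,\ldots,d\}^d\to\ee B_R,\qquad\Phi(t)=\delta\sum_{i=1}^dt_i\varrho_i.$$
If two distinct points $t,t'$ differ only in coordinate $i$, then $\Phi(t)$ and $\Phi(t')$ cannot both lie in $E_i$. Hence $|\Phi^{-1}(E_i)|\leqslant(d+1)^{d-1}$. Since $d(d+1)^{d-1}<(d+1)^d$, some $\Phi(t)$ lies in none of the sets $E_i$.

Thus the balls $\ee B_R$, together with the complements of the sets which are not wide, form a family with the finite intersection property. The set $\mathcal{S}$ of ultrafilters containing this family is non-empty and closed in $\beta R$. It consists precisely of the ultrafilters satisfying (i) and (ii).

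Let $\VV,\WW\in\mathcal{S}$. For $u\in\frac{\ee}{2}B_R$ we have $\ee B_R-u\supset\frac\ee2B_R$, so $\ee B_R\in\VV+\WW$. If $E\in\VV+\WW$, then some translate of $E$ lies in $\WW$ and is therefore wide, so $E$ is wide. Hence $\VV+\WW\in\mathcal{S}$. By Theorem \ref{Ellis}, some $\VV\in\mathcal{S}$ satisfies $\VV+\VV=\VV$, and this gives (iii).
\end{proof}

Fix such a $\VV$, and fix a non-principal ultrafilter $\UU$ on $\nn$. A \emph{position} is a tuple
$$q=(k,D,\sigma,H,v),$$
where $k,D\in\nn$, $\sigma=(y_n,l_n)_{n=1}^t$ is a finite sequence in $X\times\nn$, $H\in[\nn]^{<\omega}$, and $v\in R$. We write $v(q)=v$. One should think of $v$ as an approximation to a member of $R$, of $H$ as a block under construction, and of $\sigma$ as a record of the completed blocks. The position is \emph{initial} if $\sigma$ and $H$ are empty. It is \emph{legal} if
$$l_1<\ldots<l_t\qquad\text{and}\qquad p^k_{\{l_1,\ldots,l_t\}}(y_1,\ldots,y_t)\leqslant D.$$
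In particular, initial positions are legal. For $w\in R$ and $m,l\in\nn$, define
$$q[w,m,l]=\begin{cases}(k,D,\sigma,H\cup\{m\},w)&\text{if }H\notin\BB,\\ (k,D,\sigma\smallfrown(\EE_Hw,l),\varnothing,w)&\text{if }H\in\BB,\end{cases}$$
where $\smallfrown$ appends a term to a sequence. We refer to the first case as a \emph{building step} and to the second as a \emph{recording step}.

For a set $P$ of positions, let
$$P'=\bigl\{q\in P:(\VV u)(\UU m)(\exists l)\ \ q[v(q)+u,m,l]\in P\bigr\}.$$
Let $P^0$ be the set of legal positions, let $P^{\xi+1}=(P^\xi)'$, and take intersections at limit ordinals. These sets decrease, so they are eventually equal to a set $P^\infty$ with $(P^\infty)'=P^\infty$. For $q\notin P^\infty$, let $o(q)$ be the least $\xi$ with $q\notin P^\xi$. For $q\in P^\infty$, let $o(q)=\infty$, which we regard as larger than every ordinal. If $q\in P^0\setminus P^\infty$, then $o(q)$ is a successor $\xi+1$ and $q\in P^\xi\setminus(P^\xi)'$. Negating the condition which defines $(P^\xi)'$, we obtain
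\begin{equation}\label{descent}
(\VV u)(\UU m)(\forall l)\quad o\bigl(q[v(q)+u,m,l]\bigr)<o(q)\qquad\text{for all }q\in P^0\setminus P^\infty.
\end{equation}

\begin{lemma}\label{kernel}
Under the hypothesis of Theorem \ref{general}, $P^\infty$ contains an initial position.
\end{lemma}

\begin{proof}
Suppose it does not. For $q\in P^0\setminus P^\infty$, put
$$A(q)=\bigl\{w\in R:(\UU m)(\forall l)\ \ o(q[w,m,l])<o(q)\bigr\}.$$
By \eqref{descent}, $A(q)-v(q)\in\VV$. Starting from $v_0=0$, $m_0=0$, and $Q_0=\varnothing$, we construct $v_j\in R$, integers $m_j>m_{j-1}$, and finite sets $Q_j\subset P^0\setminus P^\infty$ such that for all $j\geqslant1$,
\begin{enumerate}[(i)]
\item $\|v_j-v_{j-1}\|_R\leqslant2^{-j}$,
\item $o(q[v_j,m_j,l])<o(q)$ for all $q\in Q_{j-1}$ and $l\in\nn$,
\item $Q_j$ consists of the members of $Q_{j-1}$, the initial positions $(k,D,\varnothing,\varnothing,v_j)$ with $k,D\leqslant j$, and the legal positions of the form $q[v_j,m_j,l]$ with $q\in Q_{j-1}$ and $l\leqslant j$,
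\item $A(q)-v_j\in\VV$ for all $q\in Q_j$.
\end{enumerate}
Suppose stage $j-1$ is complete. The finitely many sets $A(q)-v_{j-1}$, $q\in Q_{j-1}$, belong to $\VV$. By Lemma \ref{ultra}(i) and (iii), there is $u\in2^{-j}B_R$ such that $v_j=v_{j-1}+u$ satisfies
$$v_j\in A(q)\quad\text{and}\quad A(q)-v_j\in\VV\qquad\text{for all }q\in Q_{j-1}.$$
By the first of these conditions, the integers $m_j$ satisfying (ii) form a member of $\UU$, so we can choose one with $m_j>m_{j-1}$. Define $Q_j$ by (iii). Its new members are legal, and they lie outside $P^\infty$ by (ii) and our supposition. Each new member $q$ has $v(q)=v_j$ and hence satisfies (iv). This completes the construction.

Since $R$ is complete, $\varrho=\lim_jv_j$ exists in $R$, and $\|\varrho-v_j\|_R\leqslant2^{-j}$. Apply the hypothesis to $\varrho$ and $K=\{m_j:j\geqslant1\}$ to obtain $k$, $M\in[K]$, and $L$. Fix $D\in\nn$ with
$$D\geqslant p_L^k(\EE_M\varrho)+b_k.$$
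Write the blocks of $M$ as $F_n=\{m_j:j\in J_n\}$, where $J_1<J_2<\ldots$. By property (b) of a gauge, the displayed inequality persists if we delete blocks of $M$ together with the corresponding members of $L$, provided infinitely many remain. We may therefore assume that there are integers
$$i_0<J_1<i_1<J_2<i_2<\ldots\qquad\text{with }i_0\geqslant\max\{k,D\}\text{ and }i_n\geqslant L(n)\text{ for }n\geqslant1.$$
Put $y_n=\EE_{F_n}v_{i_n}$. Then $\sum_n\|y_n-\EE_{F_n}\varrho\|\leqslant\sum_n2^{-i_n}\leqslant1$, so \eqref{perturb} gives
\begin{equation}\label{legal}
p^k_L\bigl((y_n)_{n=1}^\infty\bigr)\leqslant D.
\end{equation}

Start at the position $(k,D,\varnothing,\varnothing,v_{i_0})\in Q_{i_0}$ and run through the integers
$$j\in J_1\cup\{i_1\}\cup J_2\cup\{i_2\}\cup\ldots$$
in increasing order. At $j$, replace the current position $q$ by $q[v_j,m_j,l]$, where $l=L(n)$ if $j=i_n$, and $l=1$ otherwise. The steps with $j\in J_n$ are building steps, at the end of which $H=F_n$. The step $j=i_n$ then records $(y_n,L(n))$. By \eqref{legal}, every position reached is legal. Since $l\leqslant j$ at each step, (iii) shows inductively that the position reached at step $j$ lies in $Q_j$. By (ii), the values of $o$ at these positions form an infinite, strictly decreasing sequence of ordinals, which is impossible.
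\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{kernel}, there is a position $q_0=(k,D,\varnothing,\varnothing,v)\in P^\infty$. For each $q\in P^\infty$, the set
$$E(q)=\bigl\{u\in R:(\UU m)(\exists l)\ \ q[v(q)+u,m,l]\in P^\infty\bigr\}$$
belongs to $\VV$, because $(P^\infty)'=P^\infty$. By Lemma \ref{ultra}, $E(q_0)\cap B_R$ is $\delta$-wide for some $\delta>0$. We prove the theorem with this $k$ and with
$$C=\bigl(D+b_k+\|v\|_R+2\bigr)/\delta.$$

Fix $\varrho\in B_R$. Choose $u^1,u^2\in E(q_0)\cap B_R$ and $\lambda\geqslant\delta$ with $u^1-u^2=\lambda\varrho$. We construct two sequences of positions $(q^1_j)_{j=0}^\infty$ and $(q_j^2)_{j=0}^\infty$ in $P^\infty$, with $q_0^1=q_0^2=q_0$, and integers $0=m_0<m_1<\ldots$. At step $j=1$, put $w_1^i=v+u^i$ for $i=1,2$. At a step $j>1$, choose a single vector
$$u\in E(q^1_{j-1})\cap E(q^2_{j-1})\cap2^{-j}B_R$$
and put $w^i_j=w^i_{j-1}+u$ for $i=1,2$. In either case, the set
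$$U_j=\bigl\{m>m_{j-1}:\text{for each }i\in\{1,2\}\text{ there is }l\text{ with }q^i_{j-1}[w^i_j,m,l]\in P^\infty\bigr\}$$
belongs to $\UU$. Choose any $m_j\in U_j$, and then choose $l^1_j,l^2_j$ such that $q^i_j:=q^i_{j-1}[w^i_j,m_j,l^i_j]\in P^\infty$. Note that $v(q^i_j)=w^i_j$.

The limits $w^i=\lim_jw^i_j$ exist in $R$ and satisfy
$$w^1-w^2=\lambda\varrho,\qquad\|w^i\|_R\leqslant\|v\|_R+2,\qquad\|w^i-w^i_j\|_R\leqslant2^{-j}.$$
Both sequences of positions use the same integers $m_j$. They therefore have the same set $H$ at every step, and the same recording steps. There are infinitely many recording steps $j_1<j_2<\ldots$, since every infinite set has an initial segment in $\BB$. Let $F_n\in\BB$ be the set $H$ used at step $j_n$, and put $N=\bigcup_nF_n$ and $L_i(n)=l^i_{j_n}$. The blocks of $N$ are the sets $F_n$. Since all of our positions are legal, $L_i$ is strictly increasing and
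$$p^k_{L_i}\bigl((\EE_{F_n}w^i_{j_n})_{n=1}^\infty\bigr)\leqslant D.$$
By \eqref{perturb}, $p^k_{L_i}(\EE_Nw^i)\leqslant D+b_k$. Hence $\varsigma_1=w^1/\lambda$ and $\varsigma_2=-w^2/\lambda$ have the required properties for this $N$.

It remains to find $M$ such that every $N\in[M]$ can be produced in this way. Fix a rule for making all of the choices above, except for the choices of $m_j$ at building steps. Those remaining choices are exactly $N(1),N(2),\ldots$. The only constraint on $N(n)$ is that it belong to a set $U(A)\in\UU$ determined by $A=\{N(1),\ldots,N(n-1)\}$. Put $U(A)=\nn$ for finite sets $A$ which do not arise, and recursively choose $M(1)<M(2)<\ldots$ with
$$M(n)\in\bigcap\bigl\{U(A):A\subset\{M(1),\ldots,M(n-1)\}\bigr\}.$$
Every $N\in[M]$ then satisfies all of the constraints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the trivial scheme, and let every $p^k$ be the gauge of $(g,[\nn]^{<\omega})$. Since $\varrho_K\in R$ whenever $\varrho\in R$ and $K\in[\nn]$, the hypothesis of Theorem \ref{general} holds. Its conclusion, with $N=M$, gives $\varrho_M=(\varsigma_1)_M+(\varsigma_2)_M$, where $(\varsigma_i)_M\in CB_R$ and $(\varsigma_i)_M\leqslant_Cg_{L_i}$.
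\end{proof}

\section{Directed bases and Freeman's theorem}

We turn to situations in which the two estimates can be merged into one. As before, $R$ is a subsequential space on $X$.

\begin{corollary}\label{dirF}
Let $g$ be a seminormalized, directed Schauder basis, let $\mathcal{F}$ be spreading, and let $p$ be the gauge of $(g,\mathcal{F})$. If $\inf_{M,L}p_L(\varrho_M)<\infty$ for each $\varrho\in R$, then
$$\sup_{\varrho\in B_R}\ \inf_{M,L\in[\nn]}p_L(\varrho_M)<\infty.$$
\end{corollary}

\begin{proof}
Let $g$ be $r$-directed, and let $C$ be given by Theorem \ref{general} for the trivial scheme. For $\varrho\in B_R$, take $M$ and $\varsigma_1,\varsigma_2,L_1,L_2$ as in that theorem with $N=M$. Choose $I,L$ such that $g_{L_i(I)}\leqslant_rg_L$ for $i=1,2$. By subadditivity and property (b),
$$p_L(\varrho_{M(I)})\leqslant\sum_{i=1}^2p_L\bigl((\varsigma_i)_{M(I)}\bigr)\leqslant r\sum_{i=1}^2p_{L_i(I)}\bigl((\varsigma_i)_{M(I)}\bigr)\leqslant2rC.$$
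\end{proof}

The case $\mathcal{F}=[\nn]^{<\omega}$ is Corollary \ref{directed}. Taking $g$ right dominant and letting $\mathcal{F}$ also range over the fine Schreier families, we obtain the ordinal-quantified result \cite[Theorem 3.1]{BCF}.

\begin{example}
Suppose that $g$ $r$-dominates all of its subsequences, as a left dominant basis does for some $r$. Then $g$ is $r$-directed, with $I=L=\nn$.

Suppose instead that $g_M\leqslant_rg_L$ whenever $M(n)\leqslant L(n)<M(n+1)$ for all $n$. This holds for right dominant bases and for the block stable bases of \cite[Section 5]{BCF}. Given $L_1,L_2$, choose $I$ so sparse that the sets $\{L_1(n),L_2(n)\}$, $n\in I$, are successive, and let $L$ consist of their maxima. This shows that $g$ is $r$-directed.

Finally, interlace the canonical bases of $\ell_2$ and $\ell_3$ to form a basis of $\ell_2\oplus\ell_3$. It is neither left nor right dominant. It is $1$-directed, since each of its subsequences has a further subsequence $1$-dominated by the $\ell_2$ basis.
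\end{example}

The two estimates can also be merged when the gauge does not depend on $L$. Call a seminorm $s$ on $c_{00}(X)$ \emph{admissible} if $s((y_n)_{n=1}^\infty)\leqslant\sum_n\|y_n\|$. For an arbitrary sequence in $X$, put $\bar s((y_n)_{n=1}^\infty)=\sup_ts(y_1,\ldots,y_t,0,0,\ldots)$.

\begin{corollary}\label{fixed}
Fix a blocking scheme and admissible seminorms $s^1,s^2,\ldots$. Suppose that for each $\varrho\in R$ and $K\in[\nn]$, there are $k\in\nn$ and $M\in[K]$ with $\bar s^k(\EE_M\varrho)<\infty$. Then there are $k$ and $C$ such that each $\varrho\in B_R$ admits $M\in[\nn]$ with $\bar s^k(\EE_N\varrho)\leqslant C$ for all $N\in[M]$.
\end{corollary}

\begin{proof}
Let $p^k_G(y_1,\ldots,y_t)$ be the maximum of $s^k(y_{i_1},\ldots,y_{i_d},0,0,\ldots)$ over all $i_1<\ldots<i_d\leqslant t$. This is a gauge, and $p^k_L(\varsigma)=\sup_{I\in[\nn]}\bar s^k(\varsigma_I)$ for every $L$. The corollary follows from Theorem \ref{general} and the triangle inequality once we verify the hypothesis of that theorem. For this it suffices, given $\varrho\in B_R$ and $K\in[\nn]$, to find $k$ and $M\in[K]$ with $\sup_{N\in[M]}\bar s^k(\EE_N\varrho)<\infty$. We argue as in \cite[Lemma 2.5]{F}.

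Suppose there are no such $k$ and $M$. The sets $\{N:\bar s^k(\EE_N\varrho)\leqslant3j\}$ are closed in $[\nn]$. By Theorem \ref{GP}, there are infinite sets $K\supset M_1\supset M_2\supset\ldots$ such that $\bar s^k(\EE_N\varrho)>3j$ whenever $k\leqslant j$ and $N\in[M_j]$. Choose $M(1)<M(2)<\ldots$ so that $M(j)$ belongs to $M_j$ and lies beyond its first $j$ blocks. Let $N\in[M]$ and $k\leqslant j$. Replacing the first $j$ blocks of $N$ by the first $j$ blocks of $M_j$ produces a set $N'\in[M_j]$. The sequences $\EE_N\varrho$ and $\EE_{N'}\varrho$ lie in $B_X$ and agree after the $j^{th}$ term, so $\bar s^k(\EE_N\varrho)>3j-2j=j$. Thus $\bar s^k(\EE_N\varrho)=\infty$ for all $k$ and all $N\in[M]$, contrary to hypothesis.
\end{proof}

\begin{rem}\label{recover}
For a seminormalized Schauder basis $g$, a suitable positive multiple of
$$s\bigl((y_n)_{n=1}^\infty\bigr)=\sup\Bigl\{\Bigl\|\sum_na_ny_n\Bigr\|:\Bigl\|\sum_na_ng_n\Bigr\|\leqslant1\Bigr\}$$
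is admissible, and $\bar s(\varsigma)$ is equivalent to the least constant with which $g$ dominates $\varsigma$. So Corollary \ref{fixed} contains Theorem \ref{Freeman} in a stronger form: if each member of $R$ has a subsequence dominated by one of countably many seminormalized bases, then one of these bases and one constant serve for all of $B_R$.

For a single bimonotone norm, Corollary \ref{fixed} gives \cite[Theorem 1.3]{C} when the scheme is trivial, and the implication $(4)\Rightarrow(3)$ of \cite[Theorem 1.4]{C} for the repeated averages. The latter theorem also transfers convex block estimates from one infinite set to another, a matter we do not address.
\end{rem}

Lastly, a hypothesis on $X$ can take the place of a hypothesis on $g$. The following routine gliding hump argument shows that the space in Theorem \ref{sharp} has to be conditional.

\begin{proposition}
Suppose that $X$ is a subspace of a space $Z$ with an unconditional basis and that the members of $R$ are weakly null. Then Theorem \ref{BCF} holds for $R$ and every seminormalized Schauder basis $g$.
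\end{proposition}

\begin{proof}
Suppose the hypothesis holds and the conclusion fails. Choose $\varrho^k=(x^k_n)_{n=1}^\infty\in B_R$ with no subsequence $4^k$-dominated by a subsequence of $g$. After passing to a subsequence in each row, we can find pairwise disjointly supported $z^k_n\in Z$ with $\sum_{k,n}\|x^k_n-z^k_n\|\leqslant1$. Put $\varrho=\sum_k2^{-k}\varrho^k\in R$, and choose $M,L,C$ with $\varrho_M\leqslant_Cg_L$. With $b=\sup_n\|g_n^*\|$, the sequence $(\sum_k2^{-k}z^k_{M(n)})_{n=1}^\infty$ is $(C+b)$-dominated by $g_L$. Let $D$ bound the coordinate projections of $Z$. Projecting onto the supports in row $k$, we see that $(\varrho^k)_M$ is dominated by $g_L$ with constant $2^kD(C+b)+b$. For large $k$ this is less than $4^k$, a contradiction.
\end{proof}

\section{Necessity of two subsequences}

We now prove Theorem \ref{sharp}. We first construct a space $X$ with a basis $(e_n)_{n=1}^\infty$ in which a block sequence can dominate a subsequence of the basis only if its largest coordinates eventually sit on that subsequence. This rigidity lets us assign different domination constants to different subsequences. The norm uses the coding of Maurey and Rosenthal \cite{MR}. The use of coded functionals which vanish on a given block sequence comes from the study of operators by Gowers and Maurey \cite{GM}.

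For $x\in c_{00}$ and integers $r\geqslant0$, put
$$|x|_r=2^{-r}\max_{|A|\leqslant4^r}\sum_{n\in A}|x(n)|,\qquad\nu(x)=\Bigl(\sum_{r=0}^\infty|x|_r^4\Bigr)^{1/4}.$$
Then $|x|_0=\|x\|_\infty$ and
\begin{equation}\label{trivial}
|x|_r\leqslant\min\bigl\{2^r\|x\|_\infty,\ 2^{-r}\|x\|_{\ell_1}\bigr\}.
\end{equation}
A \emph{block sequence} is a sequence of non-zero members of $c_{00}$ with successive supports. A member of $c_{00}$ is \emph{rational} if its coordinates are. We let $f\in c_{00}$ act on $c_{00}$ by $f(x)=\sum_nf(n)x(n)$.

Let $S=\{n^2:n\in\nn\}$. For $s\in S$, let $W_s$ be the set of rational $f$ with $|\supp f|\leqslant2\cdot4^s$ and $\|f\|_\infty\leqslant2^{-s-1}$. Splitting the support into two sets of size at most $4^s$ shows that
\begin{equation}\label{W}
|f(x)|\leqslant|x|_s\qquad\text{for }f\in W_s.
\end{equation}
Fix an injection $\theta$ from the set of finite sequences of rational vectors into $S$. Call $(f_j,s_j)_{j=1}^d$ \emph{special} if $(f_j)_{j=1}^d$ is a block sequence, $s_1<\ldots<s_d$ belong to $S$, $f_j\in W_{s_j}$ for all $j$, and $s_{j+1}=\theta(f_1,\ldots,f_j)$ for $1\leqslant j<d$. Let $X$ be the completion of $c_{00}$ under
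$$\|x\|=\max\Bigl\{\nu(x),\ \sup\Bigl\{\Bigl(\sum_{j=1}^d|f_j(x)|^3\Bigr)^{1/3}:(f_j,s_j)_{j=1}^d\text{ is special}\Bigr\}\Bigr\}.$$
We have $\|x\|_\infty\leqslant\|x\|\leqslant2\|x\|_{\ell_1}$, and the unit vectors $e_n$ all have norm $(16/15)^{1/4}$. An initial interval of $\nn$ splits the support of at most one functional in a special sequence. By \eqref{W}, the projection onto such an interval therefore has norm at most $2^{1/3}$. Hence $(e_n)_{n=1}^\infty$ is a Schauder basis of $X$.

Given a block sequence $(z_i)_{i=1}^\infty$ and $s\in\nn$, an $s$-\emph{average over} $F$ is a vector
$$u=2^{-s}\sum_{i\in F}\ee_iz_i,\qquad\text{where }|F|=4^s\text{ and }|\ee_i|\leqslant1.$$

\begin{lemma}\label{average}
Let $u$ be an $s$-average over $F$ of a block sequence $(z_i)_{i=1}^\infty$ in $B_X$.
\begin{enumerate}[(i)]
\item For all $r$, $|u|_r\leqslant2^{r-s}$. For $r\geqslant s$,
$$|u|_r^4\leqslant125\cdot4^{-s}\sum_{i\in F}\sum_{h=0}^\infty4^{-h}|z_i|^4_{r-s+h}.$$
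\item If $(f_l,r_l)_{l=1}^d$ is special and $\varnothing\neq\Lambda\subset\{1,\ldots,d\}$, then
$$\sum_{l\in\Lambda}|f_l(u)|^3\leqslant2^{-s}+4\max_{l\in\Lambda}|u|_{r_l}.$$
\item $\|u\|\leqslant4$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The first estimate follows from \eqref{trivial}, since $\|u\|_\infty\leqslant2^{-s}$. Let $r\geqslant s$ and $|A|\leqslant4^r$. For $i\in F$, put $A_i=A\cap\supp z_i$, and let $h_i\geqslant0$ be the least integer with $|A_i|\leqslant4^{r-s+h_i}$. Then $4^{h_i}\leqslant1+4^{s-r+1}|A_i|$, so $4^{-s}\sum_{i\in F}4^{h_i}\leqslant5$. Writing $2^{h_i}=(4^{h_i})^{3/4}(4^{-h_i})^{1/4}$ and using H\"older's inequality, we get
$$2^{-r}\sum_{n\in A}|u(n)|\leqslant4^{-s}\sum_{i\in F}2^{h_i}|z_i|_{r-s+h_i}\leqslant5^{3/4}\Bigl(4^{-s}\sum_{i\in F}4^{-h_i}|z_i|^4_{r-s+h_i}\Bigr)^{1/4}.$$
This implies the second estimate.

$(ii)$ Let $t_l$ be the number of $i\in F$ such that $\supp z_i$ meets $\supp f_l$. The indices with $t_l\leqslant1$ contribute at most
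$$8^{-s}\sum_{i\in F}\sum_{l=1}^d|f_l(z_i)|^3\leqslant8^{-s}4^s=2^{-s}.$$
For the other indices, note that $\sum_{n\in A}|z_i(n)|\leqslant2|A|^{1/2}$ for each non-empty finite set $A$. This follows from $|z_i|_r\leqslant1$, where $|A|\leqslant4^r<4|A|$. By the Cauchy--Schwarz inequality,
$$|f_l(u)|\leqslant2^{-s-r_l}\sum_{i\in F}|\supp f_l\cap\supp z_i|^{1/2}\leqslant2^{-s}(2t_l)^{1/2}.$$
If $t_l\geqslant2$ and $\supp f_l$ meets $\supp z_i$, then the smallest interval containing $\supp f_l$ contains $\min\supp z_i$ or $\max\supp z_i$. These intervals are disjoint, so this happens for at most two values of $l$ for each $i\in F$. Hence $\sum_{t_l\geqslant2}t_l\leqslant2\cdot4^s$, and $\sum_{t_l\geqslant2}|f_l(u)|^2\leqslant4$. Together with \eqref{W}, this proves $(ii)$.

$(iii)$ Summing $(i)$ over $r$ and using $\nu(z_i)\leqslant1$ gives $\nu(u)^4\leqslant\frac1{15}+125\cdot\frac43<4^4$. By $(ii)$, each special sequence then satisfies $\sum_l|f_l(u)|^3\leqslant17<4^3$.
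\end{proof}

If a functional were at least $\ee>0$ on infinitely many terms of a block sequence in $B_X$, it would be at least $2^s\ee$ on some $s$-average for every $s$, contradicting $(iii)$. Thus bounded block sequences are weakly null, and the basis of $X$ is shrinking.

\begin{lemma}\label{offweight}
Each block sequence in $B_X$ has a subsequence with the following property. For each $\ee>0$ there is $s_0$ such that $|u|_r\leqslant\ee$ whenever $r,s\in S$ are distinct, $s\geqslant s_0$, and $u$ is an $s$-average of the subsequence.
\end{lemma}

\begin{proof}
Pass to a subsequence $(z_i)_{i=1}^\infty$ such that $c_r=\lim_i|z_i|_r$ exists for every $r$. Then $\sum_rc_r^4\leqslant1$, so $c_r\to0$. By \eqref{trivial}, each fixed $z_i$ satisfies $|z_i|_r\leqslant2^{-r/2}$ for all large $r$. Choosing vectors and integers alternately, we pass to a further subsequence and find $0=n_0<n_1<\ldots$ such that
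$$|z_i|_r\leqslant c_r+2^{-r/2}\qquad\text{whenever }r\notin[n_{i-1},n_i).$$
For each $r$, at most one $i$ violates this inequality, and that $i$ still satisfies $|z_i|_r\leqslant1$.

For $D\in\nn$, put $\eta_D=\sup_{r\geqslant D}(c_r+2^{-r/2})$, so that $\eta_D\to0$. By Lemma \ref{average}$(i)$, an $s$-average $u$ satisfies
$$|u|_r\leqslant2^{-D}\ \text{ if }r\leqslant s-D,\qquad|u|_r^4\leqslant167\,(\eta_D^4+4^{-s})\ \text{ if }r\geqslant s+D.$$
The lemma follows, because the distance from $s\in S$ to $S\setminus\{s\}$ tends to infinity with $s$.
\end{proof}

For $0\neq z\in c_{00}$, let $\pi(z)$ be the least $n$ with $|z(n)|=\|z\|_\infty$. The next lemma is the rigidity property of $X$.

\begin{lemma}\label{rigid}
Let $(z_i)_{i=1}^\infty$ be a block sequence of rational vectors in $B_X$ and let $M\in[\nn]$. Suppose that for some $C$ and all $a=(a_i)_{i=1}^\infty\in c_{00}$,
\begin{equation}\label{hull}
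\Bigl\|\sum_ia_ie_{M(i)}\Bigr\|\leqslant C\max\Bigl\{\|a\|_\infty,\ \sup_{|\ee_i|\leqslant1}\Bigl\|\sum_i\ee_ia_iz_i\Bigr\|\Bigr\}.
\end{equation}
Then $\pi(z_i)=M(i)$ for all but finitely many $i$.
\end{lemma}

\begin{proof}
Suppose not. Inequality \eqref{hull} persists when $i$ is restricted to an infinite set. We may thus assume that $\pi(z_i)\neq M(i)$ for all $i$, that the sets $\supp z_i\cup\{M(i)\}$ are successive, and that $(z_i)_{i=1}^\infty$ has the property in Lemma \ref{offweight}. Put
$$\phi_i=e^*_{M(i)}-\frac{z_i(M(i))}{z_i(\pi(z_i))}\,e^*_{\pi(z_i)}.$$
These functionals are rational and successive, with $|\supp\phi_i|\leqslant2$ and $\|\phi_i\|_\infty=1$. For all $i,i'$, we have $\phi_i(z_{i'})=0$ and $\phi_i(e_{M(i')})=\delta_{ii'}$.

Fix $d\in\nn$. Choose $s_1\in S$ so large that
\begin{equation}\label{small}
2^{-s}+4|u|_r\leqslant d^{-3}
\end{equation}
whenever $r,s\in S$ are distinct, $s\geqslant s_1$, and $u$ is an $s$-average. Put $t_0=-1$. For $j=1,\ldots,d$ we proceed as follows, $s_j$ being known. Choose a set $F_j$ with $|F_j|=4^{s_j}$, lying after $F_{j-1}$ if $j>1$. Choose an integer $t_j>s_j$ with $2^{-t_j}\sum_{i\in F_j}\|z_i\|_{\ell_1}\leqslant1/d$. Put
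$$f_j=\lambda_j2^{-s_j}\sum_{i\in F_j}\phi_i\in W_{s_j},\qquad s_{j+1}=\theta(f_1,\ldots,f_j),$$
where the rational number $\lambda_j\in[1/4,1/2]$ is chosen so that $s_{j+1}>t_j+d$. This is possible because there are infinitely many choices of $\lambda_j$ and $\theta$ is injective.

The sequence $(f_j,s_j)_{j=1}^d$ is special. Let $a_i=2^{-s_j}$ for $i\in F_j$, and let $a_i=0$ for all other $i$. Then $f_j(\sum_ia_ie_{M(i)})=\lambda_j$, so
\begin{equation}\label{lower}
\Bigl\|\sum_ia_ie_{M(i)}\Bigr\|\geqslant d^{1/3}/4.
\end{equation}

Now let $|\ee_i|\leqslant1$ and write $u=\sum_i\ee_ia_iz_i=\sum_{j=1}^du_j$, where $u_j$ is an $s_j$-average over $F_j$. We estimate the two parts of $\|u\|$ in turn. By Lemma \ref{average}$(i)$, $\sum_{0\leqslant r\leqslant t_{j-1}}|u_j|_r\leqslant2^{-d}\leqslant1/d$, the sum being empty for $j=1$. By \eqref{trivial} and the choice of $t_j$, $\sum_{r>t_j}|u_j|_r\leqslant1/d$. The intervals $(t_{j-1},t_j]$ are disjoint and $\nu(u_j)\leqslant4$, so the triangle inequality in $\ell_4$ gives
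$$\nu(u)\leqslant4d^{1/4}+2.$$

Next let $(f'_l,r_l)_l$ be any special sequence. By the triangle inequality in $\ell_3$,
$$\Bigl(\sum_l|f'_l(u)|^3\Bigr)^{1/3}\leqslant\sum_{j=1}^d\Bigl(\sum_{l:\,r_l\neq s_j}|f'_l(u_j)|^3\Bigr)^{1/3}+\sum_{(j,l):\,r_l=s_j}|f'_l(u_j)|.$$
The first sum is at most $1$, by Lemma \ref{average}$(ii)$ and \eqref{small}. In the second sum, at most one pair has $j=1$ and at most one has $l=1$. For each remaining pair, injectivity of $\theta$ gives $l=j$ and $(f'_1,\ldots,f'_{j-1})=(f_1,\ldots,f_{j-1})$. Hence every remaining pair, other than the one with the largest $j$, has $f'_l=f_j$ and so $f'_l(u_j)=0$. The second sum therefore has at most three non-zero terms, each at most $4$.

Altogether, $\|u\|\leqslant\max\{4d^{1/4}+2,13\}\leqslant13d^{1/4}$. Since $\|a\|_\infty\leqslant1$, \eqref{hull} and \eqref{lower} give $d^{1/3}\leqslant52Cd^{1/4}$. This fails for large $d$.
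\end{proof}

The basis $g$ will be indexed by a tree whose branches carry prescribed sequences, as in Schechtman's construction of universal bases \cite{S}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Partition $\nn$ into infinite sets $K_1,K_2,\ldots$. For $0\neq z\in c_{00}$, let $\kappa(z)$ be the integer $k$ with $\pi(z)\in K_k$. Let $T$ be the set of non-empty, finite block sequences $(z_1,\ldots,z_n)$ of rational vectors in $B_X$ such that $(\kappa(z_i))_{i=1}^n$ is constant or strictly increasing. The set $T$ is countable and contains the non-empty initial segments of its members. For $a\in c_{00}(T)$, put
$$\|a\|_T=\max\Bigl\{\|a\|_\infty,\ \sup\frac1{\kappa(z_1)}\Bigl\|\sum_{i=1}^n\ee_i\,a(z_1,\ldots,z_i)\,z_i\Bigr\|\Bigr\},$$
where the supremum is over $(z_1,\ldots,z_n)\in T$ and $|\ee_i|\leqslant1$. The unit vectors $(g_\tau)_{\tau\in T}$ form a normalized, $1$-unconditional basis of the completion. Let $g$ be this basis, enumerated so that each member of $T$ comes after its proper initial segments.

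$(i)$ Let $(x_n)_{n=1}^\infty$ be weakly null in $X$. We may assume that $\|x_n\|\leqslant1/2$ for all $n$. After passing to a subsequence, we can find a block sequence $(z_n)_{n=1}^\infty$ of rational vectors with $\|x_n-z_n\|\leqslant2^{-n}$, so that $z_n\in B_X$. After passing to a further subsequence, $(\kappa(z_n))_{n=1}^\infty$ is constant or strictly increasing. Then $(g_{(z_1,\ldots,z_n)})_{n=1}^\infty$ is a subsequence of $g$. It dominates $(z_n)_{n=1}^\infty$ with constant $\kappa(z_1)$, and hence $(x_n)_{n=1}^\infty$ with constant $\kappa(z_1)+1$.

$(ii)$ Fix $k$. Suppose that $M\in[K_k]$ and $(e_{M(i)})_{i=1}^\infty\leqslant_C(g_{\tau_i})_{i=1}^\infty$ for some subsequence $(g_{\tau_i})_{i=1}^\infty$ of $g$. We claim that $C\geqslant k/4$. For every $s\in\nn$,
\begin{equation}\label{flat}
\Bigl\|2^{-s}\sum_{i=1}^{4^s}e_{M(i)}\Bigr\|\geqslant\Bigl|2^{-s}\sum_{i=1}^{4^s}e_{M(i)}\Bigr|_s=1.
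\end{equation}
By Ramsey's theorem, we may assume that the $\tau_i$ are pairwise incomparable or pairwise comparable in the initial segment order. In the first case $(g_{\tau_i})_{i=1}^\infty$ is isometrically equivalent to the $c_0$ basis, which is impossible by \eqref{flat}.

So there are a block sequence $(y_n)_{n=1}^\infty$ and integers $n_1<n_2<\ldots$ such that $\tau_i=(y_1,\ldots,y_{n_i})$. Put $z_i=y_{n_i}$. By the definition of the norm,
\begin{equation}\label{branch}
\Bigl\|\sum_ia_ig_{\tau_i}\Bigr\|_T=\max\Bigl\{\|a\|_\infty,\ \frac1{\kappa(y_1)}\sup_{|\ee_i|\leqslant1}\Bigl\|\sum_i\ee_ia_iz_i\Bigr\|\Bigr\}.
\end{equation}
Thus \eqref{hull} holds. Lemma \ref{rigid} gives $\pi(z_i)=M(i)$, and so $\kappa(z_i)=k$, for all large $i$. The sequence $(\kappa(y_n))_{n=1}^\infty$ is therefore not strictly increasing. It must be constant, and so $\kappa(y_1)=k$. Now \eqref{flat}, \eqref{branch}, and Lemma \ref{average}$(iii)$ give $1\leqslant C\max\{2^{-s},4/k\}$ for every $s$. This proves the claim.

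The vectors $e_n$ have a common norm, which is less than $2$. Hence the normalized, weakly null sequence $(e_n/\|e_n\|)_{n\in K_k}$ has no subsequence which is $(k/8)$-dominated by a subsequence of $g$. Since $k$ was arbitrary, $(ii)$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMT} S.A. Argyros, S. Mercourakis, A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math., 107:157--193, 1998.

\bibitem{BCF} M. Brixey, R.M. Causey, P. Frankart, \emph{Uniform subsequential estimates on weakly null sequences}, Involve, 14(5):743--774, 2021. Numbering as in arXiv:1912.13443.

\bibitem{C} R.M. Causey, \emph{Uniform upper estimates and the repeated averages hierarchy}, arXiv:2003.11166, 2020.

\bibitem{F} D. Freeman, \emph{Weakly null sequences with upper estimates}, Studia Math., 184(1):79--102, 2008. Numbering as in arXiv:0705.0218.

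\bibitem{GP} F. Galvin, K. Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic Logic, 38:193--198, 1973.

\bibitem{GM} W.T. Gowers, B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc., 6:851--874, 1993.

\bibitem{HL} N. Hindman, I. Leader, \emph{The semigroup of ultrafilters near $0$}, Semigroup Forum, 59:33--55, 1999.

\bibitem{HS} N. Hindman, D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, second edition, De Gruyter, Berlin, 2012.

\bibitem{KO2} H. Knaust, E. Odell, \emph{On $c_0$-sequences in Banach spaces}, Israel J. Math., 67:153--169, 1989.

\bibitem{KO} H. Knaust, E. Odell, \emph{Weakly null sequences with upper $\ell_p$ estimates}, in: Functional Analysis (Austin, TX, 1987--89), Lecture Notes in Math. 1470, 85--107, Springer, Berlin, 1991.

\bibitem{MR} B. Maurey, H.P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math., 61:77--98, 1977.

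\bibitem{S} G. Schechtman, \emph{On Pe\l czy\'nski's paper ``Universal bases''}, Israel J. Math., 22:181--184, 1975.

\bibitem{T} S. Todorcevic, \emph{Introduction to Ramsey spaces}, Ann. of Math. Studies 174, Princeton University Press, Princeton, 2010.

\end{thebibliography}
\end{document}
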